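\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ent}{\mathbb{H}}

\title{Rational Tur\'an exponents of suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call $\alpha>0$ a $k$-uniform exponent if $\ex(n,H)=\Theta(n^\alpha)$ for a single $k$-uniform hypergraph $H$. From the recent proof of the rational exponents conjecture, C.~Liu and Dai deduced that all rationals in $[k-1,k]$ are $k$-uniform exponents. They asked what happens below $k-1$, where $H$ has to be a suspension.

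We prove that every rational number in $[4k/5,k]$ is a $k$-uniform exponent. As there are no exponents below $\lfloor k/2\rfloor$, the length of this interval is optimal up to a constant factor. We also find gaps above $\lfloor k/2\rfloor$, which complete the list of rational exponents for $k=3$ and $k=4$.

The lower bound rests on a construction of hypergraphs with sparse links and many cliques. It also shows that, for $k\leq t\leq k+s-1$ and large $p$, the maximum number of cliques of order $t$ in a $k$-uniform hypergraph with $K_{s,p}$-free links is $\Theta\big(n^{t-\binom{t-k+2}{2}/s}\big)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
For a $k$-uniform hypergraph $H$, the Tur\'an number $\ex(n,H)$ is the largest size of an $H$-free $k$-uniform hypergraph on $n$ vertices. Its order of magnitude is known for few $k$-partite $H$, even when $k=2$, and a basic problem is to decide which orders can occur at all. We call $\alpha>0$ a \emph{$k$-uniform exponent} if $\ex(n,H)=\Theta(n^\alpha)$ for some $k$-uniform hypergraph $H$.

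The rational exponents conjecture of Erd\H{o}s and Simonovits (see~\cite{E81}) states that every rational in $[1,2]$ is a $2$-uniform exponent. Bukh and Conlon~\cite{BC18} proved the version in which a finite family is forbidden. The conjecture itself was settled in 2026 by a proof found by GPT-6 Astra, which is presented by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake, and Yepremyan~\cite{CJ26}.

For hypergraphs, Frankl~\cite{Fr86} realized every rational $\alpha\geq1$ by a finite family of some uniformity, and Fitch~\cite{Fi19} realized every rational in $[1,k]$ by a finite $k$-uniform family. Much less is known about a single hypergraph. Sunflowers give the integers from $\lfloor k/2\rfloor$ to $k-1$; see~\cite{FF87,BBS23}. C.~Liu and Dai~\cite{LD26} used~\cite{CJ26} to obtain all rationals in $[k-1,k]$, and noted that no exponent lies in $[1,\lfloor k/2\rfloor)$. They asked which rationals are $k$-uniform exponents, leaving the range from $\lfloor k/2\rfloor$ to $k-1$ open. We are not aware of any earlier non-integer exponent in this range.

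This is a question about suspensions. For a $u$-uniform hypergraph $F$ and $k\geq u$, the suspension $\cS^kF$ arises by adding the same $k-u$ new vertices to all edges of $F$. If $\ex(n,H)=o(n^{k-1})$, then $H$ is contained in the family of all $k$-sets through one vertex, so $H$ is a suspension. Suspensions of even cycles were studied by Mubayi~\cite{M02}, Mukherjee~\cite{M24}, and D.~Liu~\cite{L26}, who between them obtained the exponents $k-1/2$, $k-2/3$, and $k-4/5$. The examples in~\cite{LD26} are suspensions of graphs as well. By suspending hypergraphs instead, we obtain an interval whose length grows linearly with $k$.

\begin{theorem}
\label{thm:main}
Let $k\geq2$ be an integer and let $\alpha$ be a rational number with $4k/5\leq\alpha\leq k$. Then there is a $k$-uniform hypergraph $H$ with
\[\ex(n,H)=\Theta(n^\alpha).\]
\end{theorem}

Equivalently, for every rational $r\geq0$, the order $n^{k-r}$ is attained by a single hypergraph as soon as $k\geq5r$. Previously this was known, for any $k$, only when $r\leq1$ or $r$ is an integer. When $r<k$, the condition $k\geq2r-1$ is necessary, so Theorem~\ref{thm:main} determines the required uniformity up to a constant factor.

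One might expect all rationals in $[\lfloor k/2\rfloor,k]$ to occur. This is false. Part~(i) below is the observation from~\cite{LD26}.

\begin{proposition}
\label{prop:gaps}
Let $H$ be a $k$-uniform hypergraph with at least two edges.
\begin{enumerate}[(i)]
\item $\ex(n,H)=\Omega(n^{\lfloor k/2\rfloor})$.
\item If $k=2j+1\geq3$, then $\ex(n,H)=O(n^j)$ or $\ex(n,H)=\Omega(n^{j+1})$.
\item If $k=4$, then $\ex(n,H)=O(n^2)$ or $\ex(n,H)=\Omega(n^3)$.
\end{enumerate}
\end{proposition}

Together with the results quoted above, this shows that the rational $3$-uniform exponents are exactly the rationals in $\{1\}\cup[2,3]$, and the rational $4$-uniform exponents are exactly those in $\{2\}\cup[3,4]$. We do not complete the classification for $k\geq5$: the non-integer rationals between $\lceil k/2\rceil$ and $4k/5$ remain undecided.

Theorem~\ref{thm:main} is proved by counting cliques. Let $\ex(n,K^k_t,H)$ be the largest number of $k$-uniform cliques of order $t$ in an $H$-free $k$-uniform hypergraph on $n$ vertices. For a graph $F$, averaging over the links of $(k-2)$-sets gives
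\begin{equation}
\label{eq:links}
\ex(n,K^k_t,\cS^kF)\leq n^{k-2}\,\ex(n,K_{t-k+2},F).
\end{equation}
D.~Liu~\cite{L26} showed by a block-packing construction in characteristic two that~\eqref{eq:links} has the right order for $F=C_4$ and $t=k+1$, and found the leading constant when $n$ is a power of four. We need a construction for much larger cliques and more general graphs.

A \emph{rooted graph} is a connected graph $R$ with a non-empty proper subset of vertices, called roots. It is \emph{$\rho$-balanced} if every set $S$ of non-roots is incident with at least $|S|/\rho$ edges. The power $R^p$ is the union of $p$ copies of $R$ that agree on the roots and are otherwise disjoint.

\begin{theorem}
\label{thm:cliques}
Let $t\geq k\geq2$ be integers, let $\rho\in(0,1]$ be rational, and let $R$ be a $\rho$-balanced rooted graph. Then, for every sufficiently large $p$,
\[\ex(n,K^k_t,\cS^kR^p)=\Omega\Big(n^{t-\rho\binom{t-k+2}{2}}\Big).\]
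\end{theorem}

The case $t=k$ is the lower bound in~\cite{LD26}. A random algebraic hypergraph, as used by Ma, Yuan, and Zhang~\cite{MYZ18}, loses a factor $n^{-\rho}$ for each of the $\binom tk$ edges of a clique. Our construction loses this factor only for the $\binom{t-k+2}{2}$ edges seen in one link, and this can be best possible.

\begin{corollary}
\label{cor:Ksp}
Let $k\geq2$, $s\geq1$, and $k\leq t\leq k+s-1$. Then, for every sufficiently large $p$,
\[\ex(n,K^k_t,\cS^kK_{s,p})=\Theta\Big(n^{t-\binom{t-k+2}{2}/s}\Big).\]
\end{corollary}

Our proofs draw on several earlier ideas. We use the random algebraic method of Bukh~\cite{B15} in the form of~\cite{BC18}. The linear algebra in our construction is that of Kalai's hyperconnectivity matroid~\cite{K85}. The hub operation in Section~\ref{sec:hubs} goes back to Erd\H{o}s and Simonovits~\cite{ES70}, and the clique count there extends an argument of Alon and Shikhelman~\cite{AS16}; see also English, Halfpap, and Krueger~\cite{EHK24} for rational exponents of clique counts. The relation between expansions and cliques appears in work of Kostochka, Mubayi, and Verstra\"ete~\cite{KMV15}. Our use of intersection structures follows Frankl and F\"uredi~\cite{FF87}. The graph theorem of~\cite{CJ26} is used as a black box.

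Section~\ref{sec:cliques} contains the proofs of Theorem~\ref{thm:cliques} and Corollary~\ref{cor:Ksp}. Section~\ref{sec:hubs} gives a matching upper bound on cliques for a class of graphs. These are combined in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}, and Proposition~\ref{prop:gaps} is proved in Section~\ref{sec:gaps}. Logarithms have base two.

\section{Counting cliques in $\cS^kR^p$-free hypergraphs}
\label{sec:cliques}

\subsection{The construction}
Fix $k,t,\rho,R$ as in Theorem~\ref{thm:cliques}. Write $\rho=a/b$ with positive integers $a,b$, let $W$ be the set of roots of $R$, and put
\[d=k-2,\qquad s=b(d+|W|+t^2),\qquad M=t+s|V(R)|,\qquad D=(M+d)^2.\]
Let $q$ be a large prime power, $V=\F_q^b$, and $n=q^b$. For $x\in V$ with first coordinate $x_1$, let
\[\varphi(x)=(1,x_1,\dots,x_1^{d-1})\in\F_q^d.\]
A subset of $V$ is \emph{separated} if its elements have distinct first coordinates. (When $d=0$, the map $\varphi$ is zero and the sums over $T$ below are empty.) For $S\subseteq V$, consider the space of linear dependencies
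\[\Lambda_S=\Big\{\lambda\in\F_q^V:\ \lambda\text{ is supported on }S\text{ and }\sum_{x}\lambda_x\varphi(x)=0\Big\}.\]

Let $f:V\times V\to\F_q^a$ be a map whose coordinates are independent, uniformly random polynomials of degree at most $D$. The values of $f$ at any $D$ distinct points are independent and uniform. Indeed, for each of these points some product of affine functions of degree less than $D$ vanishes at all the others but not at that point, so evaluation is surjective. Put $g(x,y)=f(x,y)-f(y,x)$, and define an alternating bilinear map on $\F_q^V$ by
\[\omega(\lambda,\mu)=\sum_{x,y\in V}\lambda_x\mu_y\,g(x,y).\]
Let $\cH$ be the $k$-uniform hypergraph on $V$ whose edges are the separated $k$-sets $e$ such that $\omega$ vanishes on $\Lambda_e\times\Lambda_e$.

We now describe the links of $\cH$. Fix a separated $d$-set $T$. By Lagrange interpolation,
\[\varphi(x)=\sum_{z\in T}c_z(x)\varphi(z),\qquad\text{where}\quad c_z(x)=\prod_{z'\in T\setminus\{z\}}\frac{x_1-z'_1}{z_1-z'_1}.\]
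For $x\notin T$, let $\hat x=\mathbf 1_x-\sum_{z\in T}c_z(x)\mathbf 1_z\in\F_q^V$. The vectors $\varphi(z)$ with $z\in T$ are linearly independent, so $\{\hat x:x\in S\setminus T\}$ is a basis of $\Lambda_S$ whenever $S\supseteq T$. Let $G_T$ be the graph on $V\setminus T$ in which distinct $x$ and $y$ are adjacent if $\omega(\hat x,\hat y)=0$.

\begin{lemma}
\label{lem:links}
Let $T$ be a separated $d$-set.
\begin{enumerate}[(i)]
\item The link of $T$ in $\cH$ is a subgraph of $G_T$.
\item If $S\supseteq T$ is separated, $|S|\geq k$, and $S\setminus T$ is a clique in $G_T$, then $S$ is a clique in $\cH$.
\item Among any $M$ vertices of $V\setminus T$, the pairs are edges of $G_T$ independently, each with probability $n^{-\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S\supseteq T$, the map $\omega$ vanishes on $\Lambda_S\times\Lambda_S$ if and only if $S\setminus T$ is a clique in $G_T$. This gives~(i). It also gives~(ii), because $\Lambda_e\subseteq\Lambda_S$ for all $e\subseteq S$.

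For~(iii), expand
\begin{equation}
\label{eq:expand}
\omega(\hat x,\hat y)=g(x,y)-\sum_{z\in T}c_z(y)g(x,z)-\sum_{z\in T}c_z(x)g(z,y)+\sum_{z,z'\in T}c_z(x)c_{z'}(y)g(z,z').
\end{equation}
At most $D$ values of $f$ are involved in total, so they are independent and uniform. Condition on those having an argument in $T$. Then~\eqref{eq:expand} equals $f(x,y)-f(y,x)$ plus a constant. These quantities are independent and uniform in $\F_q^a$ for distinct pairs $\{x,y\}$, and $q^{-a}=n^{-\rho}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cliques}}
We use the following consequence of the Lang--Weil bound.

\begin{lemma}[Bukh and Conlon~\cite{BC18}]
\label{lem:dichotomy}
For every $m$ there is $p_0$ such that the following holds for all large $q$. Let $Y$ and $Y'$ be subsets of $\F_q^N$, where $N\leq m$, each the common zero set of at most $m$ polynomials over $\F_q$ of degree at most $m$. Then $|Y\setminus Y'|\leq p_0$ or $|Y\setminus Y'|\geq q/2$.
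\end{lemma}

Fix a separated $d$-set $T$ and an injection $w:W\to V\setminus T$. Let $X$ count the injections $V(R)\to V\setminus T$ that extend $w$ and send every edge incident with a non-root to an edge of $G_T$.

We first show that $\mathbb E(X^s)=O(1)$. Consider an $s$-tuple of injections extending $w$, and suppose that they use $h$ vertices outside $w(W)$ in total. Let $S_i$ be the set of non-roots that the $i$th injection sends to vertices not used by earlier ones. The edges incident with $S_i$ are sent to new pairs, and there are at least $|S_i|/\rho$ of them. Since $\sum_i|S_i|=h$, the tuple requires at least $h/\rho$ distinct edges of $G_T$. By Lemma~\ref{lem:links}(iii), these are present with probability at most $n^{-h}$. There are $O(n^h)$ such tuples for each $h$, which proves the claim.

The expression~\eqref{eq:expand} is a polynomial map in $(x,y)$ of bounded degree. The maps that fail to be injective or that hit $T$ form a union of boundedly many affine subspaces. Hence Lemma~\ref{lem:dichotomy} applies to $X$, with a constant $p_0$ depending only on $k,t,\rho,R$. By Markov's inequality,
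\[\mathbb P(X>p_0)=\mathbb P(X\geq q/2)=O(q^{-s}).\]
There are at most $n^{d+|W|}$ pairs $(T,w)$. So, with probability $1-O(n^{-t^2})$, we have $X\leq p_0$ for all of them. In that event $\cH$ is $\cS^kR^p$-free for every $p>p_0$, by Lemma~\ref{lem:links}(i) and the fact that non-separated $d$-sets have empty links.

There are $\Omega(n^t)$ separated $t$-sets. By Lemma~\ref{lem:links}(ii) and~(iii), each is a clique with probability at least $n^{-\rho\binom{t-k+2}{2}}$. The exceptional event contributes only $O(n^{t-t^2})$ to the expected number of cliques. Therefore some $\cS^kR^p$-free outcome has $\Omega\big(n^{t-\rho\binom{t-k+2}{2}}\big)$ cliques of order $t$. For general $n$, take the largest power of two $q$ with $q^b\leq n$ and add isolated vertices.\qed

\subsection{Proof of Corollary~\ref{cor:Ksp}}
The star with $s$ leaves, rooted at its leaves, is $(1/s)$-balanced, and its $p$th power is $K_{s,p}$. So the lower bound is a case of Theorem~\ref{thm:cliques}. Alon and Shikhelman~\cite{AS16} proved that $\ex(n,K_u,K_{s,p})=O\big(n^{u-\binom u2/s}\big)$ for $p\geq s\geq u-1$. With~\eqref{eq:links}, this gives the upper bound.\qed

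\section{Counting cliques in graphs with forbidden hubs}
\label{sec:hubs}
Let $F$ be a connected bipartite graph. Form $F(L)$ by adding two disjoint sets of $L$ new vertices, called \emph{hubs}. The first set is joined to all of one vertex class of $F$, and the second to all of the other. We show that a bound on edges for $F$ yields a bound on cliques for $F(L)$.

\begin{proposition}
\label{prop:hubs}
Let $\beta\in(1/2,1]$, and let $F$ be a connected bipartite graph with $\ex(n,F)=O(n^{2-\beta})$. Let $L\geq2$ be an integer and put $\rho=1/(L+1/\beta)$. Then, for every integer $u$ with $0\leq u\leq(L+3)/2$,
\[\ex(n,K_u,F(L))=O\Big(n^{u-\rho\binom u2}\Big).\]
\end{proposition}

Throughout this section, implied constants depend only on $F$, $\beta$, and $L$.

\subsection{Assigning levels}
We sort the vertices by the size of the common neighborhoods they belong to. Vertices of low level satisfy a K\H{o}v\'ari--S\'os--Tur\'an condition, while vertices of high level span few edges.

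\begin{lemma}
\label{lem:levels}
Let $G$ be an $F(L)$-free graph on $n$ vertices, let $V_1,\dots,V_u$ be disjoint vertex sets, and let $N_0\geq1$. One can delete at most $L(L+1)n$ edges to obtain a graph $G'$, and give each vertex of $\bigcup_jV_j$ an integer level between $0$ and $\log n$, so that the following hold for every integer $\ell\geq0$ and $N=2^\ell N_0$.
\begin{enumerate}[(a)]
\item In $G'$, any $L$ distinct vertices have fewer than $2N$ common neighbors of level at most $\ell$ in each $V_j$.
\item If $\ell\geq1$ and $i\neq j$, then $G$ has $O(|V_i||V_j|N^{-\beta})$ edges between $V_i$ and $V_j$ with both ends of level at least $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{block} is a pair $(Q,X)$, where $Q$ is a non-empty subset of some $V_j$, the set $X$ consists of $L$ vertices, and all edges between $Q$ and $X$ are present. We select blocks one at a time, deleting the edges between $Q$ and $X$ after each selection. A vertex is \emph{saturated} once it lies in the set $Q$ of $L+1$ selected blocks. At each step, we select a block of the current graph with $|Q|$ maximum, among those for which $Q$ contains no saturated vertex. We stop when there is none, and call the remaining graph $G'$. At most $L(L+1)n$ edges are deleted, and the sizes $|Q|$ never increase.

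If $v$ becomes saturated through the block $(Q,X)$, put $c(v)=|Q|$ and give $v$ the level $\max\{0,\lfloor\log(c(v)/N_0)\rfloor\}$. Unsaturated vertices get level $0$.

For~(a), let $(Q,X)$ be a block of $G'$ in which all vertices of $Q$ have level at most $\ell$. As the process has stopped, $Q$ contains a saturated vertex. Let $v$ be the first one to become saturated. At that step $(Q,X)$ was a candidate, so $|Q|\leq c(v)<2N$.

For~(b), a vertex of level at least $\ell\geq1$ lies in $L+1$ selected blocks. Each of them has $|Q|\geq N$, and their sets $X$ are pairwise disjoint. Hence every edge counted in~(b) joins $Q$ to $Q'$ for two selected blocks $(Q,X)$ and $(Q',X')$ with
\[Q\subseteq V_i,\qquad Q'\subseteq V_j,\qquad |Q|,|Q'|\geq N,\qquad X\cap X'=\emptyset.\]
For such a pair, the bipartite subgraph of $G$ between $Q\setminus X'$ and $Q'\setminus X$ is $F$-free, since $X$ and $X'$ would extend a copy of $F$ to $F(L)$. Thus subsets of $Q$ and $Q'$ of size $\lceil N\rceil$ are joined by at most $\ex(2\lceil N\rceil,F)+2L\lceil N\rceil=O(N^{2-\beta})$ edges. By averaging, $Q$ and $Q'$ are joined by $O(|Q||Q'|N^{-\beta})$ edges. The sizes of the selected sets $Q\subseteq V_i$ sum to at most $(L+1)|V_i|$, and likewise for $V_j$. Summing over all pairs proves~(b).
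\end{proof}

\subsection{Proof of Proposition~\ref{prop:hubs}}
Write $a_u=u-\rho\binom u2$. We use induction on $u$, the cases $u\leq1$ being trivial. Let $u\geq2$, and put $\eta=1-(2u-3)\rho$ and $\theta=\eta/(2u)$. Since $1/\rho\geq L+1\geq2u-2$, we have $0<\theta\leq1/4$. Moreover,
\begin{equation}
\label{eq:slack}
a_{u-1}\leq a_u-\eta\qquad\text{and}\qquad 1+a_{u-2}=a_u-\eta.
\end{equation}
Let $n$ be large, and let $G$ be an $F(L)$-free graph on $n$ vertices with $Kn^{a_u}$ copies of $K_u$, where $K\geq1$. We must show that $K=O(1)$.

\medskip
\noindent\emph{Step 1: choosing the parts.}
For disjoint non-empty vertex sets $V_1,\dots,V_u$, let $\cK_0$ be the family of $u$-cliques with one vertex in each set. Choose the sets to maximize $|\cK_0|/\prod_j|V_j|^\theta$. Put $\Delta_j=\log(n/|V_j|)$ and $\Delta=\sum_j\Delta_j$. Comparison with a random partition of $V(G)$ gives
\begin{equation}
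\label{eq:K0}
|\cK_0|\geq u^{-u}Kn^{a_u}2^{-\theta\Delta}=\Omega(n^{a_u-\eta/2}).
\end{equation}
By maximality,
\begin{equation}
\label{eq:spread}
\text{every }U\subseteq V_j\text{ meets at most }(|U|/|V_j|)^\theta|\cK_0|\text{ members of }\cK_0.
\end{equation}

\medskip
\noindent\emph{Step 2: fixing the levels.}
Apply Lemma~\ref{lem:levels} with $N_0=n^{\rho/\beta}=n^{1-L\rho}$. By induction, each deleted edge lies in $O(n^{a_{u-2}})$ copies of $K_u$. So, by~\eqref{eq:slack} and~\eqref{eq:K0}, at least half of the members of $\cK_0$ are cliques of $G'$.

Order the vertices of each such clique by non-increasing level. Its \emph{type} consists of the resulting order of the parts and the levels $\ell_2\geq\dots\geq\ell_u$ of all vertices but the first. For a given $\ell_2$, there are at most $u!(\ell_2+1)^{u-2}$ types. Since $\sum_{\ell\geq0}(\ell+1)^{-2}$ converges, some type occurs $\Omega\big((\ell_2+1)^{-u}|\cK_0|\big)$ times. Fix this type, and relabel the parts so that its order is $V_1,\dots,V_u$.

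Starting from the cliques of this type, repeat the following operation as long as possible: if some $(u-1)$-set lies in at least one but fewer than $\log n$ of the remaining cliques, discard those cliques. By induction, $O(n^{a_{u-1}}\log n)$ cliques are discarded. This is negligible by~\eqref{eq:slack}, \eqref{eq:K0}, and $\ell_2\leq\log n$. The remaining family $\cK$ therefore satisfies
\begin{equation}
\label{eq:K}
|\cK|=\Omega\big((\ell_2+1)^{-u}|\cK_0|\big).
\end{equation}
Put $E=\log(\ell_2+2)$, and $N_j=2^{\ell_j}N_0$ for $j\geq2$.

\medskip
\noindent\emph{Step 3: entropy estimates.}
Let $(v_1,\dots,v_u)$ be a uniformly random member of $\cK$, with $v_j\in V_j$. We write $\Ent$ for Shannon entropy.

Let $\pi$ be the distribution of $v_1$. For $y\geq0$, at most $2^{-y}|V_1|$ vertices $v$ satisfy $|V_1|\pi(v)\geq2^y$. By~\eqref{eq:spread} and~\eqref{eq:K}, the vertex $v_1$ is among them with probability $O\big((\ell_2+1)^u2^{-\theta y}\big)$. Integrating this tail bound gives
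\begin{equation}
\label{eq:v1}
\log|V_1|-\Ent(v_1)=\mathbb E\log\big(|V_1|\pi(v_1)\big)=O(E).
\end{equation}

Fix $j\geq2$, and write $h(m)=\Ent(v_j\mid v_1,\dots,v_m)$. We claim that, for $0\leq m\leq j-2$,
\begin{equation}
\label{eq:KST}
(L-m)\,h(m+1)\leq(L-m-1)\,h(m)+\log N_j+O(1).
\end{equation}
Let $Z=(v_1,\dots,v_m)$. Given $(Z,v_j)$, sample $x_1,\dots,x_{L-m}$ independently from the conditional distribution of $v_{m+1}$, and let $\mathbf x$ denote this tuple. By subadditivity and conditional independence, the mutual information satisfies
\[I(v_j;\mathbf x\mid Z)\leq(L-m)\,I(v_j;v_{m+1}\mid Z)=(L-m)\big(h(m)-h(m+1)\big).\]
Hence
\[\Ent(v_j\mid Z,\mathbf x)\geq h(m)-(L-m)\big(h(m)-h(m+1)\big).\]
If the $x_i$ are distinct, then $Z$ and $\mathbf x$ consist of $L$ distinct neighbors of $v_j$ in $G'$. Lemma~\ref{lem:levels}(a) then leaves fewer than $2N_j$ possibilities for $v_j$. By the discarding in Step~2, each value of $v_{m+1}$ has probability at most $1/\log n$ given all the other coordinates, and hence also given $(Z,v_j)$. So the $x_i$ fail to be distinct with probability at most $L^2/\log n$. It follows that $\Ent(v_j\mid Z,\mathbf x)\leq\log(2N_j)+L^2$, which proves~\eqref{eq:KST}.

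Next we claim that
\begin{equation}
\label{eq:base}
h(1)\leq(1-\rho)\log n-\beta\ell_j-\Delta_j/2+O(E).
\end{equation}
If $\ell_j=0$, this is the case $m=0$ of~\eqref{eq:KST}, because $h(0)\leq\log n-\Delta_j$, $\log N_0=(1-L\rho)\log n$, and $L\geq2$. If $\ell_j\geq1$, then both $v_1$ and $v_j$ have level at least $\ell_j$. Lemma~\ref{lem:levels}(b) gives
\[\Ent(v_1,v_j)\leq\log|V_1|+\log|V_j|-\rho\log n-\beta\ell_j+O(1).\]
Subtracting $\Ent(v_1)$ and using~\eqref{eq:v1} yields~\eqref{eq:base}.

\medskip
\noindent\emph{Step 4: summing over the coordinates.}
We can rewrite~\eqref{eq:KST} as
\[h(m+1)-\log N_j\leq\frac{L-m-1}{L-m}\big(h(m)-\log N_j\big)+O(1).\]
Applying this for $m=1,\dots,j-2$ gives
\[h(j-1)\leq w_j\,h(1)+(1-w_j)\log N_j+O(1),\qquad\text{where}\quad w_j=\frac{L-j+1}{L-1}.\]
Since $j\leq(L+3)/2$, we have $1/2\leq w_j\leq1$. Also,
\[w_j(1-\rho)+(1-w_j)(1-L\rho)=1-(j-1)\rho.\]
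Substituting~\eqref{eq:base} and putting $\gamma_j=(1+\beta)w_j-1$, we obtain
\begin{equation}
\label{eq:increment}
\Ent(v_j\mid v_1,\dots,v_{j-1})\leq\big(1-(j-1)\rho\big)\log n-\gamma_j\ell_j-\Delta_j/4+O(E).
\end{equation}

Some $\gamma_j$ may be negative, but their partial sums are not. For $2\leq J\leq u$, the average of $w_2,\dots,w_J$ is $(L-J/2)/(L-1)\geq3/4$. As $\beta>1/2$, this gives $\gamma_2+\dots+\gamma_J\geq1/8$. With $\ell_{u+1}=0$, summation by parts yields
\[\sum_{j=2}^u\gamma_j\ell_j=\sum_{J=2}^u(\ell_J-\ell_{J+1})(\gamma_2+\dots+\gamma_J)\geq\frac{\ell_2}{8}.\]
Now add~\eqref{eq:increment} for $j=2,\dots,u$ to the inequality $\Ent(v_1)\leq\log n-\Delta_1$. By the chain rule,
\[\log|\cK|\leq a_u\log n-\ell_2/8-\Delta/4+O(E).\]
On the other hand, \eqref{eq:K0}, \eqref{eq:K}, and $\theta\leq1/4$ give
\[\log|\cK|\geq a_u\log n+\log K-\Delta/4-O(E).\]
Therefore $\log K\leq-\ell_2/8+O(\log(\ell_2+2))$, which is bounded above independently of $\ell_2$.\qed

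\section{Tur\'an numbers of suspended expansions}
\label{sec:main}
The \emph{expansion} $F^{+u}$ of a graph $F$ is the $u$-uniform hypergraph obtained by adding $u-2$ new vertices to each edge, with disjoint sets of new vertices for different edges. The hypergraph in Theorem~\ref{thm:main} will be a suspension of an expansion.

\subsection{Intersection structures}
A \emph{sunflower} with kernel $C$ is a family of sets any two of which intersect exactly in $C$. In a $k$-partite hypergraph with parts $V_1,\dots,V_k$, write $e_J=e\cap\bigcup_{j\in J}V_j$ for an edge $e$ and $J\subseteq[k]$.

\begin{lemma}[F\"uredi~\cite{F83}]
\label{lem:Furedi}
For all $k$ and $s$ there is $c>0$ such that every $k$-uniform hypergraph $\cH$ has a $k$-partite subhypergraph $\cH^*$ with $|\cH^*|\geq c|\cH|$, and an intersection-closed family $\cJ$ of proper subsets of $[k]$, with the following properties for every $e\in\cH^*$.
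\begin{enumerate}[(i)]
\item The intersections of $e$ with the other edges of $\cH^*$ are exactly the sets $e_J$ with $J\in\cJ$.
\item For each $J\in\cJ$, the set $e_J$ is the kernel of a sunflower of $s$ edges of $\cH^*$.
\end{enumerate}
\end{lemma}

Call $U\subseteq[k]$ \emph{open} if $U=\emptyset$ or $[k]\setminus U\in\cJ$. Unions of open sets are open. Call $I\subseteq[k]$ \emph{free} if it contains no non-empty open set. By~(i), two distinct edges differ on a non-empty open set of coordinates. Thus,
\begin{equation}
\label{eq:free}
\text{if $I$ is free, then every $e\in\cH^*$ is determined by $e_{[k]\setminus I}$.}
\end{equation}

The next lemma finds a set $T$ of prescribed size to serve as the common part of a suspension. It also finds a set $B$ of coordinates on which a graph can be expanded. The remaining coordinates are paid for by~\eqref{eq:free}.

\begin{lemma}
\label{lem:partition}
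Suppose that every free set has at most $d$ elements, where $3d\leq k$. Then there are a partition $[k]=T\cup A\cup B$ with $|T|=d$ and a free set $I\subseteq A$ with $|A|\leq2|I|$, such that $A\cup B'$ is open for every $B'\subseteq B$.
\end{lemma}

\begin{proof}
An \emph{extension} of an open set $A$ is an inclusion-minimal non-empty set $P\subseteq[k]\setminus A$ such that $A\cup P$ is open. Start with $A_0=\emptyset$. As long as $A_{i-1}$ has an extension $P_i$ with $|P_i|\geq2$, put $A_i=A_{i-1}\cup P_i$. Let $A$ be the final set, and obtain $I$ from $A$ by removing one element of each $P_i$. Then $|A|\leq2|I|$.

Suppose that $O\subseteq I$ is open and non-empty, and let $i$ be the largest index with $O\cap P_i\neq\emptyset$. Then $A_{i-1}\cup O=A_{i-1}\cup(O\cap P_i)$ is open, and $O\cap P_i$ is a proper subset of $P_i$. This contradicts the minimality of $P_i$. So $I$ is free, and $|A|\leq2d\leq k-d$.

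Let $C$ be the set of $x\notin A$ for which $A\cup\{x\}$ is open. A non-empty open set disjoint from $A\cup C$ would contain an extension of $A$ with at least two elements. Hence the complement of $A\cup C$ is free, and $|A|+|C|\geq k-d$. Choose $B\subseteq C$ with $|A|+|B|=k-d$, and let $T$ be the set of remaining coordinates. The last assertion holds because unions of open sets are open.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We use the following form of the rational exponents theorem, which is also recorded in~\cite[Proposition~2.1]{LD26}.

\begin{theorem}[\cite{CJ26}]
\label{thm:graphs}
For every rational $\beta\in(0,1]$ there is a bipartite $\beta$-balanced rooted graph $R$ such that $\ex(n,R^p)=O(n^{2-\beta})$ for every fixed $p$.
\end{theorem}

The case $k=2$ of Theorem~\ref{thm:main} is the main result of~\cite{CJ26}, and for $\alpha=k$ we can take $H=K^k_{k+1}$. So let $k\geq3$ and $r=k-\alpha\in(0,k/5]$. Put
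\[d=\lceil r\rceil-1,\qquad u=k-d,\qquad \rho=r\Big/\binom u2.\]
Since $d<r$ and $k\geq5r$, we have $u>4r$. Moreover, $u\geq3$: either $d=0$ and $u=k$, or $r>1$. It follows that
\begin{equation}
\label{eq:rho}
\frac1\rho=\frac{u(u-1)}{2r}>2(u-1).
\end{equation}
Write $1/\rho=L+1/\beta$, where $L$ is an integer and $\beta\in(1/2,1]$ is rational. By~\eqref{eq:rho}, we have $L\geq2u-3\geq3$.

Take $R$ from Theorem~\ref{thm:graphs}, and regard $R(L)$ as a rooted graph whose roots are the hubs and the roots of $R$. Every non-root gains $L$ edges, so $R(L)$ is $\rho$-balanced. For a large constant $p$, define
\[F=R(L)^p=(R^p)(L)\qquad\text{and}\qquad H=\cS^k(F^{+u}).\]
Thus each edge of $H$ consists of $d$ fixed vertices, an edge of $F$, and $u-2$ vertices of its own.

\medskip
\noindent\emph{Lower bound.}
Apply Theorem~\ref{thm:cliques} with uniformity $d+2$ and cliques of order $k$. For large $p$, it gives an $\cS^{d+2}F$-free $(d+2)$-uniform hypergraph on $n$ vertices with
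\[\Omega\Big(n^{k-\rho\binom u2}\Big)=\Omega(n^\alpha)\]
cliques of order $k$. Take these cliques as the edges of a $k$-uniform hypergraph. A copy of $H$ in it would give a copy of $\cS^{d+2}F$ in the original hypergraph. Hence $\ex(n,H)=\Omega(n^\alpha)$.

\medskip
\noindent\emph{Upper bound.}
Let $\cH$ be an $H$-free $k$-uniform hypergraph on $n$ vertices. Apply Lemma~\ref{lem:Furedi} with $s=|V(H)|$. It suffices to show that $|\cH^*|=O(n^\alpha)$.

If some free set has more than $d$ elements, then~\eqref{eq:free} gives $|\cH^*|\leq n^{k-d-1}\leq n^\alpha$. Otherwise, take $T,A,B,I$ from Lemma~\ref{lem:partition}, which applies because $k\geq5d$. For distinct $i,j\in B$, the set $A\cup(B\setminus\{i,j\})$ is open. It is non-empty as $u\geq3$, so
\begin{equation}
\label{eq:closed}
T\cup\{i,j\}\in\cJ.
\end{equation}

For each set $\tau$ of the form $e_T$, let $G_\tau$ be the graph on $\bigcup_{j\in B}V_j$ in which $x$ and $y$ are adjacent if $\tau\cup\{x,y\}$ lies in an edge of $\cH^*$. We claim that $G_\tau$ is $F$-free. Suppose that it contains a copy of $F$. By~\eqref{eq:closed}, for each edge $xy$ of this copy, $\tau\cup\{x,y\}$ is the kernel of a sunflower of $|V(H)|$ edges. So we can extend these sets to edges of $\cH^*$ one at a time, always adding $u-2$ vertices that lie outside the copy and have not been used before. The result is a copy of $H$, a contradiction.

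By~\eqref{eq:free}, an edge $e\in\cH^*$ is determined by $e_T$, $e_{A\setminus I}$, and $e_B$. The last of these is a clique in $G_{e_T}$. Since $|B|\leq u\leq(L+3)/2$, Proposition~\ref{prop:hubs}, applied to $R^p$, gives
\[|\cH^*|\leq n^{|T|+|A|-|I|}\,\ex(n,K_{|B|},F)=O\Big(n^{k-|I|-\rho\binom{|B|}{2}}\Big).\]
Finally, $u-|B|=|A|\leq2|I|$, so~\eqref{eq:rho} yields
\[r-\rho\binom{|B|}{2}=\rho\left(\binom u2-\binom{|B|}{2}\right)\leq\rho(u-1)|A|\leq|I|.\]
Therefore $|\cH^*|=O(n^{k-r})=O(n^\alpha)$.\qed

\section{Gaps between exponents}
\label{sec:gaps}
We use the theorem of Frankl and F\"uredi~\cite{FF87} (see also~\cite{BBS23}) that a fixed $k$-uniform sunflower with at least two edges and a kernel of size $t$ has Tur\'an number $\Theta(n^{\max\{t,k-t-1\}})$.

\begin{proof}[Proof of Proposition~\ref{prop:gaps}]
We may assume that $H$ has no isolated vertices. Let $t$ be the number of vertices common to all edges of $H$, and let $m\geq t$ be the largest size of an intersection of two edges. If $m=t$, then $H$ is a sunflower.

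The family of all $k$-sets containing a fixed $(t+1)$-set is $H$-free. So is any family of $k$-sets with pairwise intersections smaller than $m$, and a greedy choice gives one of size $\Omega(n^m)$. Hence
\begin{equation}
\label{eq:trivial}
\ex(n,H)=\Omega\big(n^{\max\{m,\,k-t-1\}}\big),
\end{equation}
which proves~(i).

For~(ii), suppose that $\ex(n,H)$ is not $\Omega(n^{j+1})$. Then~\eqref{eq:trivial} gives $m\leq j\leq t$. So $H$ is a sunflower with a kernel of size $j$, and $\ex(n,H)=O(n^j)$.

For~(iii), suppose that $\ex(n,H)$ is not $\Omega(n^3)$. Then $1\leq t\leq m\leq2$. If $t=2$, then $H$ is a sunflower and we are done. So assume that $t=1$, and let $v$ be the common vertex.

Take a matching with $\lfloor n/4\rfloor$ edges and two further disjoint sets $Y$ and $Z$ of size $\lfloor n/4\rfloor$. The $4$-sets formed by a matching edge, a vertex of $Y$, and a vertex of $Z$ number $\Omega(n^3)$. Hence they contain a copy of $H$ for some $n$. In this copy $v$ is not covered by the matching, as its partner would be a second common vertex. Say $v\in Y$. Since $m\leq2$, different edges of $H$ use different matching edges. Thus the link of $v$ in $H$ is a vertex-disjoint union of sunflowers with one-vertex kernels.

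Now apply Lemma~\ref{lem:Furedi} with $s=|V(H)|$ to any $4$-uniform hypergraph on $n$ vertices, and suppose that $|\cH^*|>n^2$. It suffices to find $H$ in $\cH^*$. By~\eqref{eq:free}, no pair of coordinates is free. So, if $N$ is the set of $i\in[4]$ for which $\{i\}$ is not open, then every pair in $N$ is open. We choose a triple $U$ as follows:
\begin{itemize}
\item if $|N|\geq3$, take $U\subseteq N$;
\item if $|N|=2$, take $U\supseteq N$;
\item if $|N|\leq1$, take $U$ disjoint from $N$.
\end{itemize}
In each case $U$ is open and contains an open pair. Hence $\{i\}\in\cJ$ and $\{i,i'\}\in\cJ$ for some distinct $i$ and $i'$.

Map $v$ to a vertex $x\in V_i$ of some edge of $\cH^*$. A sunflower with kernel $\{x\}$ provides $s$ distinct vertices $z\in V_{i'}$, and for each of them $\{x,z\}$ is the kernel of a sunflower of $s$ edges. Use these vertices $z$ as the kernels in the link of $v$, and choose the remaining vertices greedily. This gives a copy of $H$, so $\ex(n,H)=O(n^2)$.
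\end{proof}

\begin{thebibliography}{99}

\bibitem{AS16} N.~Alon and C.~Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{BBS23} D.~Brada\v{c}, M.~Buci\'c, and B.~Sudakov, Tur\'an numbers of sunflowers, \emph{Proc. Amer. Math. Soc.} 151 (2023), 961--975.

\bibitem{B15} B.~Bukh, Random algebraic construction of extremal graphs, \emph{Bull. Lond. Math. Soc.} 47 (2015), 939--945.

\bibitem{BC18} B.~Bukh and D.~Conlon, Rational exponents in extremal graph theory, \emph{J. Eur. Math. Soc.} 20 (2018), 1747--1757.

\bibitem{CJ26} D.~Conlon, O.~Janzer, T.~Jiang, J.~Kim, J.~Lee, H.~Liu, S.~Longbrake, and L.~Yepremyan, A proof of the rational exponents conjecture, arXiv:2610.18713.

\bibitem{EHK24} S.~English, A.~Halfpap, and R.~A. Krueger, Rational exponents for cliques, preprint, 2024.

\bibitem{E81} P.~Erd\H{o}s, On the combinatorial problems which I would most like to see solved, \emph{Combinatorica} 1 (1981), 25--42.

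\bibitem{ES70} P.~Erd\H{o}s and M.~Simonovits, Some extremal problems in graph theory, in \emph{Combinatorial Theory and its Applications I}, North-Holland, 1970, 377--390.

\bibitem{Fi19} M.~Fitch, Rational exponents for hypergraph Tur\'an problems, \emph{J. Comb.} 10 (2019), 61--86.

\bibitem{Fr86} P.~Frankl, All rationals occur as exponents, \emph{J. Combin. Theory Ser. A} 42 (1986), 200--206.

\bibitem{FF87} P.~Frankl and Z.~F\"uredi, Exact solution of some Tur\'an-type problems, \emph{J. Combin. Theory Ser. A} 45 (1987), 226--262.

\bibitem{F83} Z.~F\"uredi, On finite set-systems whose every intersection is a kernel of a star, \emph{Discrete Math.} 47 (1983), 129--132.

\bibitem{K85} G.~Kalai, Hyperconnectivity of graphs, \emph{Graphs Combin.} 1 (1985), 65--79.

\bibitem{KMV15} A.~Kostochka, D.~Mubayi, and J.~Verstra\"ete, Tur\'an problems and shadows III: expansions of graphs, \emph{SIAM J. Discrete Math.} 29 (2015), 868--876.

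\bibitem{LD26} C.~Liu and J.~Dai, Rational Tur\'an exponents of a single $k$-uniform hypergraph, arXiv:2611.07290.

\bibitem{L26} D.~Liu, Extremal problems for suspensions of even cycles, arXiv:2608.22414.

\bibitem{MYZ18} J.~Ma, X.~Yuan, and M.~Zhang, Some extremal results on complete degenerate hypergraphs, \emph{J. Combin. Theory Ser. A} 154 (2018), 598--609.

\bibitem{M02} D.~Mubayi, Some exact results and new asymptotics for hypergraph Tur\'an numbers, \emph{Combin. Probab. Comput.} 11 (2002), 299--309.

\bibitem{M24} S.~Mukherjee, Extremal numbers of hypergraph suspensions of even cycles, \emph{European J. Combin.} (2024); arXiv:2101.06743.

\end{thebibliography}

\end{document}
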